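\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[PDEs with growing leading coefficients]
{Sharp Schauder theory for second-order PDEs with growing leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We remove the upper bound on the diffusion matrix $a$ from the global
Schauder theorem of Krylov and Priola. The matrix may be measurable in
time, nowhere differentiable in space, and of quadratic growth, and the
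ratio of its eigenvalues may be unbounded. We also determine exactly
which moduli of smoothness of $a$, depending on the scale and on the size
of the eigenvalues, guarantee solvability in $C^{2+\alpha}$ without
weights. In particular, for $d\geq2$ and $0<\theta\leq1$, uniform local
smoothness of order $\beta$ of $a^{\theta}$ is enough if and only if
$\theta\geq1/2$ and $\beta\geq\alpha+2-2\theta$. The estimate is obtained
by applying the maximum principle to an integral functional of the
solution.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the operator
\begin{equation}\label{L}
Lu=a^{ij}(t,x)D_{ij}u+b^{i}(t,x)D_{i}u-c(t,x)u,
\end{equation}
with summation over repeated indices, and the equation
\begin{equation}\label{eq}
u_{t}+Lu=f\quad\text{in }(T,\infty)\times\bR^{d},
\end{equation}
where $T\in[-\infty,\infty)$, $a\geq\delta I$, and $c\geq\delta>0$.

Krylov and Priola \cite{KP} proved that \eqref{eq} has a unique solution
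with $\sup_{t}\|u(t,\cdot)\|_{2+\alpha}<\infty$ if the data are measurable
in $t$, locally bounded, and $\alpha$-H\"older in $x$ uniformly over unit
balls, $|f|/c$ is bounded, and $a\leq KI$. Thus $b$, $c$, and $f$ are
allowed to grow, but $a$ is not.

In Theorem \ref{main} we reach the same conclusion without an upper bound
on $a$. Write $a_{\xi}=a^{ij}\xi^{i}\xi^{j}$, and let $\Delta_{h}$ and
$\Delta_{h}^{2}$ be the first and second differences in $x$. We require
that, for $|\xi|=1$ and $|h|\leq1$,
\begin{equation}\label{A}
|\Delta_{h}a_{\xi}|\leq K\sqrt{a_{\xi}},\qquad
|\Delta^{2}_{h}a_{\xi}|\leq K|h|^{\alpha}\big(1+|h|\sqrt{a_{\xi}}\,\big).
\end{equation}
This holds if one simply deletes $a\leq KI$ from the assumptions of
\cite{KP}. It also holds if only the second differences of $a$ are
$O(|h|^{\alpha})$, and it is preserved by adding $\sigma\sigma^{*}$ to $a$
when $D\sigma\in C^{\alpha}$. So $a$ can grow quadratically in some
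directions and stay bounded in others. A simple example is
$(1+|x^{2}|^{\gamma})D_{11}+D_{22}$ with $\alpha\leq\gamma\leq2$.

From the viewpoint of It\^o equations, the natural guess is that
$\sqrt{a}$ only has to satisfy the same local H\"older condition as $b$.
This is true for $d=1$ but false for $d\geq2$, where $\sqrt a$ needs
exactly one more derivative (Theorem \ref{powers}). More generally,
consider all matrices whose second differences at scale $r$, restricted to
the subspace where $a\leq\lambda$, are bounded by a given modulus
$\omega(r,\lambda)$. Theorem \ref{sharp} says that the Schauder theory holds
for this class if and only if
\[
\omega(r,\lambda)\leq Nr^{\alpha}(1+r\sqrt{\lambda}).
\]
Hence \eqref{A} describes the largest class of this kind. The obstruction
is not caused by roughness in time or by a large drift. For $d\geq5$ it is
already present for the elliptic operator $a^{ij}D_{ij}-1$.

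Let us compare this with earlier work. Schauder estimates without weights
for an unbounded drift go back to Da Prato and Lunardi \cite{DL}.
Unbounded leading coefficients were treated by Lunardi \cite{Lu}, Bertoldi
and Lorenzi \cite{BL}, and, with measurable dependence on time, Lorenzi
\cite{Lo}. In these papers the coefficients have three derivatives in $x$,
and $|Da|$ is dominated by the \emph{smallest} eigenvalue of $a$. Cerrai
\cite{Ce} considers $a=\sigma\sigma^{*}$ with a growing, three times
differentiable $\sigma$. These works also admit dissipative drifts of
superlinear growth, which we do not discuss. The assumptions on $a$ made in
\cite{Lu,BL,Lo} are covered by Theorem \ref{weights} below.

For nonsmooth unbounded $a$, Priola and Wang \cite{PW} obtained uniform
gradient estimates. Recently Xia, Xie, and Zhang \cite{XXZ} proved local
Schauder estimates, with constants that grow with the local ellipticity
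ratio. Constants independent of the upper bound on $a$ were known for
matrices depending only on $t$ and for certain operators of special
structure, see \cite{KP,KP2,MMP}. The extension of \cite{KP} to degenerate
equations in \cite{CHM} keeps $a$ bounded.

The proof in \cite{KP} multiplies $u$ by a cut-off function moving along
the flow of $b$, which produces terms of size $|a|$. This difficulty is
real, because there is no interior estimate independent of the ellipticity
ratio. Indeed, the functions $\cosh x^{1}\cos kx^{2}$ are uniformly bounded
in the unit ball and are annihilated by $k^{2}D_{11}+D_{22}$.

Instead, we measure the distance from $Du(t,x+r\,\cdot)$ to polynomials in
a weighted $L_{2}$-space on the unit ball, in the spirit of Campanato
\cite{Ca}. We regard this distance as a function of $(t,x)$ and apply
Bernstein's method to it in the whole space. The positive terms of that
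method contain the full matrix $a$, and they absorb the errors permitted by
\eqref{A}. Such a use of the positive terms goes back to Oleinik's work on
degenerate equations with smooth coefficients \cite{OR}. Other proofs of
Schauder estimates by the maximum principle and by mollification are due to
Brandt \cite{Br} and Trudinger \cite{Tr}, respectively.

Section \ref{s2} contains the statements and two short deductions. In
Section \ref{s3} we prove, for bounded coefficients, an estimate that does
not depend on their size. In Section \ref{s4} we pass to unbounded
coefficients and construct the counterexamples.

\section{Main results}\label{s2}

Fix $\alpha\in(0,1)$, $\delta,K\in(0,\infty)$, and
$T\in[-\infty,\infty)$. Vectors and matrices carry the Euclidean norm
$|\cdot|$. For symmetric matrices we write $S_{\xi}=S^{ij}\xi^{i}\xi^{j}$
and $S:H=S^{ij}H^{ij}$. The differences
\[
\Delta_{h}\phi(x)=\phi(x+h)-\phi(x),\qquad
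\Delta_{h}^{2}\phi(x)=\phi(x+h)-2\phi(x)+\phi(x-h)
\]
always act in $x$. Throughout the article $a,b,c,f$ are measurable and
locally bounded on $\bR^{d+1}$ and continuous in $x$, the matrix $a$ is
symmetric, and, for a constant $F_{0}$,
\begin{equation}\label{standing}
a\geq\delta I,\qquad c\geq\delta,\qquad |f|\leq F_{0}c .
\end{equation}

\begin{hypothesis}\label{H1}
Inequalities \eqref{A} hold at every $(t,x)$ for all $|\xi|=1$ and
$|h|\leq1$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
There is a constant $F_{\alpha}$ such that, for $|h|\leq1$,
\[
|\Delta_{h}b|+|\Delta_{h}c|\leq K|h|^{\alpha},\qquad
|\Delta_{h}f|\leq F_{\alpha}|h|^{\alpha}.
\]
\end{hypothesis}

The assumptions on $b$, $c$, and $f$ are those of \cite{KP}, and so are the
function spaces. By $\|\cdot\|_{0}$ and $[\,\cdot\,]_{\alpha}$ we denote the
supremum norm and the H\"older seminorm on $\bR^{d}$. We set
\[
\|u\|_{2}=\|u\|_{0}+\|Du\|_{0}+\|D^{2}u\|_{0},\qquad
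[u]_{2+\alpha}=[D^{2}u]_{\alpha}.
\]
The norms in $C^{\alpha}$ and $C^{2+\alpha}$ are
$\|u\|_{\alpha}=\|u\|_{0}+[u]_{\alpha}$ and
$\|u\|_{2+\alpha}=\|u\|_{2}+[u]_{2+\alpha}$.

Let $\bR^{d+1}_{T}=\{(t,x)\in\bR^{d+1}:t\geq T\}$. The class
$\cC^{2+\alpha}(T)$ consists of the continuous functions $u$ on
$\bR^{d+1}_{T}$ such that $\sup_{t}\|u(t,\cdot)\|_{2+\alpha}<\infty$ and
\begin{equation}\label{int}
u(t,x)-u(s,x)=\int_{s}^{t}u_{t}(r,x)\,dr
\end{equation}
for all $s,t,x$. Here $u_{t}$ is a measurable function which, on every
bounded set, is bounded and $\alpha$-H\"older in $x$ uniformly in $t$. By
interpolation, $Du$ and $D^{2}u$ are then continuous in $(t,x)$. Equation
\eqref{eq} means that \eqref{int} holds with $u_{t}=f-Lu$.

\begin{theorem}\label{main}
Under Hypotheses \ref{H1} and \ref{H2} there is a constant
$N=N(d,\alpha,\delta,K)$ for which the following assertions hold.

(i) Equation \eqref{eq} has a unique solution $u\in\cC^{2+\alpha}(T)$, and
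\begin{equation}\label{est}
\sup_{t\geq T}\|u(t,\cdot)\|_{2+\alpha}\leq N(F_{0}+F_{\alpha}).
\end{equation}

(ii) If $a,b,c,f$ do not depend on $t$, then $Lu=f$ has a unique solution
$u\in C^{2+\alpha}$, and $\|u\|_{2+\alpha}\leq N(F_{0}+F_{\alpha})$.

(iii) Let $S\in(T,\infty)$ and $g\in C^{2+\alpha}$. There is a unique
$u\in\cC^{2+\alpha}(T)$ which satisfies \eqref{eq} for $t<S$ and equals $g$
for $t\geq S$. It obeys \eqref{est} with $N\|g\|_{2+\alpha}$ added on the
right.
\end{theorem}

Here is a convenient special case.

\begin{corollary}\label{cor}
In Theorem \ref{main} one can replace Hypothesis \ref{H1} with the
assumption that $a=a_{0}+\sigma\sigma^{*}$, where $a_{0}\geq0$, $\sigma$ is a
$d\times d_{1}$ matrix, and
\[
|\Delta_{h}^{2}a_{0}|\leq K|h|^{\alpha}\quad(|h|\leq1),\qquad
\sup_{t}\|D\sigma(t,\cdot)\|_{\alpha}\leq K .
\]
\end{corollary}

\begin{proof}
Fix $t$, $|\xi|=1$, and $|h|\leq1$, and let $\phi=(a_{0})_{\xi}$. Summing
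second differences, we get
\[
0\leq\phi(x+nh)\leq\phi(x)+n\Delta_{h}\phi(x)+Kn^{2}
\]
for all integers $n$. Hence $|\Delta_{h}\phi|\leq\phi/n+Kn$ for $n\geq1$,
which gives $|\Delta_{h}\phi|\leq N(1+\sqrt{\phi})$. For $v=\sigma^{*}\xi$ we
have $|\Delta_{h}v|\leq K|h|$, $|\Delta_{h}^{2}v|\leq2K|h|^{1+\alpha}$, and
\begin{align*}
\Delta_{h}|v|^{2}&=2v\cdot\Delta_{h}v+|\Delta_{h}v|^{2},\\
\Delta_{h}^{2}|v|^{2}&=2v\cdot\Delta_{h}^{2}v+|\Delta_{h}v|^{2}
+|\Delta_{-h}v|^{2}.
\end{align*}
Since $a_{\xi}=\phi+|v|^{2}\geq\delta$, we obtain \eqref{A} with a constant
depending only on $K$ and $\delta$.
\end{proof}

We turn to the optimality of \eqref{A}. By a \emph{modulus} we mean a
function $\omega:(0,1]\times[1,\infty)\to(0,\infty)$ which is nondecreasing
in each variable and such that $r^{-2}\omega(r,\lambda)$ is nonincreasing in
$r$. The last requirement is the usual one for second differences. Let
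$P_{\lambda}=P_{\lambda}(x)$ be the orthogonal projection onto the span of the
eigenvectors of $a(x)$ with eigenvalues at most $\lambda$. Denote by
$\cA(\omega)$ the set of continuous symmetric matrix functions $a(x)\geq I$
on $\bR^{d}$ such that
\begin{equation}\label{class}
|P_{\lambda}(\Delta_{h}a)P_{\lambda}|\leq\omega(1,\lambda),\qquad
|P_{\lambda}(\Delta_{h}^{2}a)P_{\lambda}|\leq\omega(|h|,\lambda)
\end{equation}
at every $x$, for all $0<|h|\leq1$ and $\lambda\geq1$.

\begin{theorem}\label{sharp}
Let $\omega$ be a modulus, and set
\[
M=\sup_{r,\lambda}\frac{\omega(r,\lambda)}{r^{\alpha}(1+r\sqrt{\lambda})}.
\]

(i) If $M<\infty$, then every $a\in\cA(\omega)$ satisfies \eqref{A} with
$K=N(d)M$. Thus Theorem \ref{main} applies whenever
$a(t,\cdot)\in\cA(\omega)$ for all $t$.

(ii) If $M=\infty$ and $d\geq2$, then there exist $a$, with
$a(t,\cdot)\in\cA(\omega)$ for all $t$, and $f$, bounded along with $Df$,
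such that the equation
\[
u_{t}+a^{ij}D_{ij}u-u=f
\]
has no solution in $\cC^{2+\alpha}(0)$.

(iii) If $M=\infty$ and $d\geq3$, then there exist $a_{n}\in\cA(\omega)$,
constant vectors $b_{n}$, and $u_{n}\in C^{2+\alpha}$ such that
\[
\sup_{n}\|a^{ij}_{n}D_{ij}u_{n}+b^{i}_{n}D_{i}u_{n}-u_{n}\|_{\alpha}<\infty,
\qquad [u_{n}]_{2+\alpha}\to\infty .
\]
If $d\geq5$, one can take $b_{n}=0$.
\end{theorem}

By Lemma \ref{algebra} below, for $a\geq I$ condition \eqref{A} is
equivalent, up to the value of $K$, to \eqref{class} with
$\omega=Kr^{\alpha}(1+r\sqrt{\lambda})$.

Conditions on powers of $a$ can be classified as well. For
$\theta\in(0,1]$ and $\beta\in(0,2]$, let $\cA_{\theta,\beta}(K)$ be the set of
continuous symmetric $a(x)\geq I$ such that
\[
|\Delta_{h}(a^{\theta})|\leq K,\qquad
|\Delta_{h}^{2}(a^{\theta})|\leq K|h|^{\beta}\qquad(|h|\leq1).
\]

\begin{theorem}\label{powers}
If
\begin{equation}\label{range}
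\theta\geq1/2\quad\text{and}\quad\beta\geq\alpha+2-2\theta,
\end{equation}
then every $a\in\cA_{\theta,\beta}(K)$ satisfies \eqref{A} with a constant
depending only on $d,\alpha,K$. If \eqref{range} fails, then, for some $K$,
the conclusions of Theorem \ref{sharp} (ii) and (iii) hold, in the same
dimensions, with $\cA_{\theta,\beta}(K)$ in place of $\cA(\omega)$.
\end{theorem}

Our last result relaxes the hypotheses at points where \emph{all}
eigenvalues of $a$ are large. From now on $\nu(t,x)$ is the smallest
eigenvalue of $a(t,x)$.

\begin{theorem}\label{weights}
Suppose that, for $|\xi|=1$ and $|h|\leq1$,
\begin{gather}
|\Delta_{h}a_{\xi}|\leq K\sqrt{\nu a_{\xi}},\qquad
|\Delta^{2}_{h}a_{\xi}|\leq K|h|^{\alpha}\big(\nu+|h|\sqrt{\nu a_{\xi}}\,\big),
\label{Anu}\\
|\Delta_{h}b|+|\Delta_{h}c|\leq K\nu|h|^{\alpha},\qquad
|\Delta_{h}f|\leq F_{\alpha}\nu|h|^{\alpha}.\label{Bnu}
\end{gather}
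Then \eqref{eq} has a solution $u\in\cC^{2+\alpha}(T)$ satisfying
\eqref{est} with $N=N(d,\alpha,K)$. It is the only solution in
$\cC^{2+\alpha}(T)$ if, for a locally bounded function $K_{0}(t)$,
\begin{equation}\label{growth}
|a(t,x)|\leq K_{0}(t)(1+|x|^{2}),\qquad |b(t,x)|\leq K_{0}(t)(1+|x|).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\nu\geq\delta$, Hypotheses \ref{H1} and \ref{H2} imply \eqref{Anu} and
\eqref{Bnu} with $K$ and $F_{\alpha}$ multiplied by $\max(1,1/\delta)$. They
also give $|\Delta_{h}\sqrt{a_{\xi}}|\leq K$ and $|\Delta_{h}b|\leq K$ for
$|h|\leq1$, whence \eqref{growth}. So (i) follows from Theorem
\ref{weights}.

The other assertions are derived from (i) as in \cite{KP}. In case (ii)
take $T=-\infty$. By uniqueness the solution is invariant under time
shifts, so it does not depend on $t$. Conversely, every solution
$u\in C^{2+\alpha}$ of $Lu=f$ solves \eqref{eq}.

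In case (iii) replace the data for $t\geq S$ with $a=\delta I$, $b=0$,
$c=\delta$, and $f=\delta(D_{ii}g-g)$. By uniqueness in $\cC^{2+\alpha}(S)$,
a solution of the new equation equals $g$ for $t\geq S$. Hence the new
equation is equivalent to the problem in (iii), and (i) applies to it.
\end{proof}

\begin{remark}
Suppose that $|a|\leq K\nu$, which is automatic for $d=1$ and $K\geq1$. Then
the condition $|\Delta_{h}\sqrt{a}|\leq K|h|^{\alpha}$ gives
$|\Delta_{h}a|\leq N\nu|h|^{\alpha}$, and hence \eqref{Anu}. The additional
derivative of $\sqrt a$ required by \eqref{range} is therefore entirely due
to the unbounded ratio of the eigenvalues.
\end{remark}

\begin{remark}
Theorems \ref{sharp} and \ref{powers} characterize classes of matrices.
They do not assert that every individual operator violating \eqref{A} lacks
Schauder estimates. They also leave open whether \eqref{A} can be weakened
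for elliptic equations in the plane.
\end{remark}

\section{Schauder estimates for equations with bounded coefficients}
\label{s3}

We use two results of \cite{KP}. They are special cases of Theorems 4.1 and
2.5 of that paper.

\begin{theorem}[\cite{KP}]\label{quoted}
(i) Let $a,b,c,f$ be measurable and locally bounded, let $a$ be symmetric
and nonnegative, $\inf c>0$, and let \eqref{growth} hold. Suppose that $u$
is bounded, that $u,Du,D^{2}u$ are continuous in $\bR^{d+1}_{T}$, and that
\eqref{int} holds with $u_{t}=f-Lu$. If $f\geq-Fc$ for a constant $F\geq0$,
then $u\leq F$.

(ii) If $a,b,c,f$ satisfy \eqref{standing}, are bounded, and are
$\alpha$-H\"older in $x$ uniformly in $t$, then \eqref{eq} has a solution in
$\cC^{2+\alpha}(T)$.
\end{theorem}

The first three lemmas put \eqref{Anu} into the form in which it is used.

\begin{lemma}\label{algebra}
Let $a$ and $S$ be symmetric matrices, $a>0$, and let $p,q\geq0$. Each of
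the following statements implies the others, with $p$ and $q$ multiplied by
a constant $N(d)$.

(i) $|S_{\xi}|\leq p+q\sqrt{a_{\xi}}$ for all unit $\xi$.

(ii) $|P_{\lambda}SP_{\lambda}|\leq p+q\sqrt{\lambda}$ for all eigenvalues
$\lambda$ of $a$.

(iii) $|S^{ij}|\leq p+q\sqrt{\max(\lambda_{i},\lambda_{j})}$ in an orthonormal
basis in which $a=\operatorname{diag}(\lambda_{1},\dots,\lambda_{d})$.

(iv) $|S:H|\leq p|H|+q|a^{1/2}H|$ for all symmetric $H$.
\end{lemma}

\begin{proof}
Unit vectors in the range of $P_{\lambda}$ satisfy $a_{\xi}\leq\lambda$, so (i)
implies (ii). Clearly (ii) implies (iii). If $H$ is symmetric, then both
$\sqrt{\lambda_{i}}H^{ij}$ and $\sqrt{\lambda_{j}}H^{ij}$ (no summation) are
entries of $a^{1/2}H$, so (iii) implies (iv). Finally, (iv) with
$H=\xi\xi^{*}$ is (i).
\end{proof}

Let $B$ be the open unit ball centered at the origin. Fix an even
nonnegative $\eta\in C_{0}^{\infty}(B)$ with unit integral, and set
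$\phi^{(r)}(x)=\int\phi(x+rh)\eta(h)\,dh$.

\begin{lemma}\label{taylor}
Let $\phi$ be continuous, $x\in\bR^{d}$, and $p,q\geq0$. Suppose that
\[
|\Delta_{h}\phi(x)|\leq q,\qquad
|\Delta_{h}^{2}\phi(y)|\leq p|h|^{\alpha}+q|h|^{1+\alpha}
\]
whenever $|h|\leq1$ and $|y-x|\leq1$. Then for $r\in(0,1]$ and $|h|\leq1$
\begin{gather}
|\Delta_{rh}\phi(x)-rh\cdot D\phi^{(r)}(x)|\leq N(pr^{\alpha}+qr^{1+\alpha}),
\label{t1}\\
r|D\phi^{(r)}(x)|\leq N(pr^{\alpha}+qr),\label{t2}
\end{gather}
where $N=N(d,\alpha)$.
\end{lemma}

\begin{proof}
The functions $\eta$ and $D^{2}\eta$ are even, and $\int D^{2}\eta=0$. Hence
\[
\phi^{(r)}-\phi=\frac12\int(\Delta^{2}_{rh}\phi)\,\eta(h)\,dh,\qquad
r^{2}D^{2}\phi^{(r)}=\frac12\int(\Delta^{2}_{rh}\phi)\,D^{2}\eta(h)\,dh.
\]
Both expressions are bounded by $N(pr^{\alpha}+qr^{1+\alpha})$ on $x+\bar B$,
and Taylor's formula for $\phi^{(r)}$ gives \eqref{t1}.

For $r\in(1/2,1]$, \eqref{t1} and the bound on $\Delta_{rh}\phi(x)$ give
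$|D\phi^{(r)}(x)|\leq N(p+q)$. For $r\leq1/2$, we apply \eqref{t1} to the pairs
$(r,h)$ and $(2r,h/2)$ and find
\[
|D\phi^{(r)}(x)-D\phi^{(2r)}(x)|\leq N(pr^{\alpha-1}+qr^{\alpha}).
\]
Summation over the scales $r,2r,4r,\dots$ not exceeding $1/2$ yields
\eqref{t2}.
\end{proof}

Set $\Sigma=(a/\nu)^{1/2}$, so that $\Sigma\geq I$. We say that $a$ has
\emph{property $E(K_{1})$} if for every $(t,x)$ and $r\in(0,1]$ there are
symmetric matrices $A_{1},\dots,A_{d}$ such that
\begin{align}
|h^{l}A_{l}:H|&\leq K_{1}\nu\,\big(r^{\alpha}|H|+r|\Sigma H|\big),\label{E1}\\
|(\Delta_{rh}a-h^{l}A_{l}):H|&\leq
K_{1}\nu\,\big(r^{\alpha}|H|+r^{1+\alpha}|\Sigma H|\big)\label{E2}
\end{align}
for all $|h|\leq1$ and all symmetric $H$. Here $\nu$, $\Sigma$, and
$\Delta_{rh}a$ are evaluated at $(t,x)$. Note that this property implies
\begin{equation}\label{holder}
|\Delta_{h}a|\leq N(d)K_{1}|a|\,|h|^{\alpha},\qquad|h|\leq1 .
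\end{equation}

\begin{lemma}\label{propE}
(i) Condition \eqref{Anu} implies property $E(K_{1})$ with
$K_{1}=K_{1}(d,\alpha,K)$.

(ii) Let $\Phi:\bR^{d}\to\bR^{d}$ be smooth and such that, for all $x,y$,
\[
|\Delta_{y}\Phi(x)|\leq|y|,\qquad|\Delta_{y}\Phi(x)-D\Phi(x)y|\leq|y|^{2}.
\]
If $a$ has property $E(K_{1})$, then $a(t,\Phi(x))$ has property
$E(2K_{1})$.
\end{lemma}

\begin{proof}
(i) Fix $(t,x)$. Since $\nu\leq a_{\xi}$, the first inequality in \eqref{Anu}
gives $a_{\xi}(t,y)\leq(1+K)a_{\xi}(t,x)$ for $|y-x|\leq1$. Minimizing over
$\xi$, we get the same inequality for $\nu$. Therefore Lemma \ref{taylor}
applies to $\phi=a_{\xi}(t,\cdot)$ with
\[
p=K(1+K)\nu(t,x),\qquad q=K(1+K)\sqrt{\nu(t,x)a_{\xi}(t,x)}.
\]
Take $A_{l}=rD_{l}a^{(r)}(t,x)$. Then \eqref{t2} and \eqref{t1} turn into
\eqref{E1} and \eqref{E2} by Lemma \ref{algebra} and the identity
$\sqrt{\nu}\,a^{1/2}=\nu\Sigma$.

(ii) Let $A_{l}$ correspond to $(t,\Phi(x))$ and $r$. For $|h|\leq1$ write
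$\Phi(x+rh)=\Phi(x)+r\tilde h$ and $\hat h=D\Phi(x)h$. Then
$|\tilde h|\leq1$, $|\hat h|\leq1$, and $|\tilde h-\hat h|\leq r$. The matrix
$\hat h^{l}A_{l}$ is linear in $h$ and satisfies \eqref{E1}. Also by
\eqref{E1},
\[
|(\tilde h^{l}-\hat h^{l})A_{l}:H|\leq
K_{1}\nu\big(r^{1+\alpha}|H|+r^{2}|\Sigma H|\big).
\]
It remains to add \eqref{E2} written for $\tilde h$.
\end{proof}

Now we introduce the Hilbert space in which oscillations are measured. Let
$\zeta(h)=(1-|h|^{2})^{2}$ on $B$, so that $|D\zeta|\leq4\sqrt{\zeta}$. For
scalar, vector, or matrix functions on $B$, set
\[
\langle v,w\rangle=\int_{B}v\cdot w\,\zeta\,dh,\qquad
\|v\|^{2}=\langle v,v\rangle .
\]
Let $\Pi_{m}$ be the orthogonal projection onto the orthogonal
\emph{complement} of the polynomials of degree at most $m$. It acts
componentwise. It differs from the identity by an operator of finite rank
with values in polynomials, so it is also bounded in $C^{1}(\bar B)$.

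The next two lemmas are variants of the Poincar\'e inequality and of
Campanato's description of H\"older spaces.

\begin{lemma}\label{poincare}
For $v\in C^{1}(\bar B)$ we have $\|\Pi_{2}v\|\leq N(d)\|\Pi_{1}Dv\|$.
\end{lemma}

\begin{proof}
We may assume that $v$ is scalar. If $h_{s}=sh+(1-s)h'$ with $s\in[0,1]$,
then $\zeta(h)\zeta(h')\leq\zeta(h_{s})$. Hence
\begin{align*}
\|\Pi_{0}v\|^{2}&=N\iint|v(h)-v(h')|^{2}\zeta(h)\zeta(h')\,dh\,dh'\\
&\leq N\int_{0}^{1}\!\!\iint(|Dv|^{2}\zeta)(h_{s})\,dh\,dh'ds\leq N\|Dv\|^{2}.
\end{align*}
In the last step $h_{s}$ is taken as a new variable instead of $h$ if
$s\geq1/2$, and instead of $h'$ otherwise.

Write the affine field $Dv-\Pi_{1}Dv$ as $DP+Rh$, where $P$ is a polynomial
of degree at most two and $R$ is a skew-symmetric matrix. Since
$\Div(\zeta Rh)=0$, the field $Rh$ is orthogonal to all gradients. It follows
that
\[
\|\Pi_{1}Dv\|=\|D(v-P)-Rh\|\geq\|D(v-P)\|.
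\]
Thus $\|\Pi_{2}v\|\leq\|\Pi_{0}(v-P)\|\leq N\|\Pi_{1}Dv\|$.
\end{proof}

\begin{lemma}\label{campanato}
For $u\in C^{2+\alpha}$ and $r_{0}>0$ we have
\[
[u]_{2+\alpha}\leq N\sup_{x}\sup_{r\leq r_{0}}
r^{-1-\alpha}\|\Pi_{2}(Du)(x+r\,\cdot)\|+Nr_{0}^{-1-\alpha}\|Du\|_{0},
\]
where $N=N(d,\alpha)$.
\end{lemma}

\begin{proof}
Let $J$ be the same supremum taken over all $r>0$. The radii $r>r_{0}$
contribute at most $Nr_{0}^{-1-\alpha}\|Du\|_{0}$, so it suffices to show that
$w=D_{ij}u$ satisfies $[w]_{\alpha}\leq NJ$. We have
\[
D_{kl}w^{(r)}(x)=-r^{-3}\int(D_{i}u)(x+rh)D_{jkl}\eta(h)\,dh .
\]
The function $D_{jkl}\eta$ annihilates quadratic polynomials, and $\zeta$ is
bounded away from zero on its support. Hence
$\|D^{2}w^{(r)}\|_{0}\leq NJr^{\alpha-2}$. By Taylor's formula, for any
$\rho>0$,
\[
\|Dw^{(r)}\|_{0}\leq\rho^{\alpha-1}[w]_{\alpha}+N\rho Jr^{\alpha-2}.
\]
Also $\|w-w^{(r)}\|_{0}\leq r^{\alpha}[w]_{\alpha}$. Taking $r=\mu|x-y|$ and
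$\rho=|x-y|/\mu$, we get
\[
\frac{|w(x)-w(y)|}{|x-y|^{\alpha}}\leq
(2\mu^{\alpha}+\mu^{1-\alpha})[w]_{\alpha}+N\mu^{\alpha-3}J .
\]
A small $\mu=\mu(\alpha)$ gives the result.
\end{proof}

Here is the central estimate.

\begin{theorem}\label{apriori}
Let $a,b,c,f$ be bounded, let $a$ have property $E(K_{1})$, and let
\eqref{Bnu} hold. Then any solution $u\in\cC^{2+\alpha}(T)$ of \eqref{eq}
satisfies \eqref{est} with $N=N(d,\alpha,K,K_{1})$.
\end{theorem}

\begin{proof}
All constants $N$ in this proof depend only on $d,\alpha,K,K_{1}$. Set
\[
U=\sup_{t}[u(t,\cdot)]_{2+\alpha},\qquad
G=F_{\alpha}+\sup_{t}\|u(t,\cdot)\|_{2}.
\]
Fix $\eps\in(0,1)$ and $r\in(0,\eps^{2}]$. With each point $(t,x)$ we
associate the following functions of $h\in B$:
\[
V(h)=Du(t,x+rh),\qquad H(h)=D^{2}u(t,x+rh).
\]
Define a positive self-adjoint operator $Q$ and a bounded function $W$ by
\[
Q=r^{-2-2\alpha}(\Pi_{2}+\eps\Pi_{1})+\eps^{-2},\qquad
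W(t,x)=\langle QV,V\rangle .
\]

\emph{Step 1. An equation for $W$.}
For continuous $\varphi$ on $\bar B$ let
\[
\ell(\varphi)=-\frac2r\int_{B}\varphi\,\Div_{h}(\zeta QV)\,dh .
\]
If $\varphi$ is smooth, then
$\ell(\varphi)=2r^{-1}\langle QV,D_{h}\varphi\rangle$. In particular, $\ell$
vanishes on constants. We claim that
\begin{equation}\label{ident}
\begin{gathered}
2W=\ell(u),\qquad W_{t}=\ell(u_{t}),\qquad D_{i}W=\ell(D_{i}u),\\
D_{ij}W=\ell(D_{ij}u)+2\langle QH_{i},H_{j}\rangle .
\end{gathered}
\end{equation}
Here $H_{i}$ is the $i$th row of $H$, the arguments of $\ell$ are evaluated
at $(t,x+rh)$, and the formula for $W_{t}$ is understood as in \eqref{int}.

For $u^{(\rho)}$ in place of $u$, these identities follow by differentiating
$\langle QV,V\rangle$. By \eqref{holder}, \eqref{Bnu}, and the boundedness of
the data, $u_{t}=f-Lu$ is bounded and $\alpha$-H\"older in $x$ uniformly in
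$t$. Thus the mollifications of $u,Du,D^{2}u,u_{t}$ converge uniformly as
$\rho\downarrow0$. The right-hand sides in \eqref{ident} involve no other
derivatives of $u$, so they converge uniformly as well. This proves
\eqref{ident} and shows that $W,DW,D^{2}W$ are continuous in $(t,x)$.

Combining \eqref{ident} with equation \eqref{eq} at the points $(t,x+rh)$,
we obtain at $(t,x)$
\begin{equation}\label{eqW}
W_{t}+a^{ij}D_{ij}W+b^{i}D_{i}W
=2cW+2\nu\langle Q\Sigma H,\Sigma H\rangle+\ell(g),
\end{equation}
where
\[
g(h)=\Delta_{rh}f-\Delta_{rh}a:H(h)-\Delta_{rh}b\cdot V(h)
+(\Delta_{rh}c)\,u(t,x+rh).
\]
The matrix $\Sigma=\Sigma(t,x)$ does not depend on $h$, so it commutes with
$\Pi_{m}$. With the notation
\[
X=\|\Sigma H\|,\qquad Y=r^{-1-\alpha}\|\Sigma\,\Pi_{1}H\|
\]
we have
\begin{equation}\label{good}
\langle Q\Sigma H,\Sigma H\rangle\geq\eps Y^{2}+\eps^{-2}X^{2}.
\end{equation}

\emph{Step 2. An estimate of $\ell(g)$.}
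Take the matrices $A_{l}$ from property $E(K_{1})$ and set
\[
P(h)=-h^{l}A_{l}:(H-\Pi_{1}H)(h).
\]
This is a polynomial of degree at most two, and
\[
\Delta_{rh}a:H+P=(\Delta_{rh}a-h^{l}A_{l}):H+h^{l}A_{l}:\Pi_{1}H .
\]
The matrices $H$ and $\Pi_{1}H$ are symmetric. Hence \eqref{E1}, \eqref{E2},
and \eqref{Bnu} give
\begin{equation}\label{gest}
\begin{aligned}
\|g\|&\leq N\nu\,(r^{\alpha}G+rX),\\
\|g-P\|&\leq N\nu\,(r^{\alpha}G+r^{1+\alpha}X+r^{2+\alpha}Y).
\end{aligned}
\end{equation}

The norm of $V(h)-V(0)-rH(0)h$ in $C^{1}(\bar B)$ is at most
$NUr^{1+\alpha}$. Since $\Pi_{1}$ and $\Pi_{2}$ annihilate affine functions,
\begin{equation}\label{PiV}
\|\Pi_{1}V\|_{C^{1}(\bar B)}+\|\Pi_{2}V\|_{C^{1}(\bar B)}\leq NUr^{1+\alpha}.
\end{equation}
Let $Z=\Pi_{2}V+\eps\Pi_{1}V$. Then
\[
|\Div_{h}(\zeta Z)|\leq NUr^{1+\alpha}\sqrt{\zeta},\qquad
|\Div_{h}(\zeta V)|\leq NG\sqrt{\zeta}.
\]
Moreover, $Z$ is orthogonal to affine fields, so that
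\[
\int_{B}P\,\Div_{h}(\zeta Z)\,dh=-\langle DP,Z\rangle=0 .
\]
As $QV=r^{-2-2\alpha}Z+\eps^{-2}V$, it follows from \eqref{gest} that
\begin{align*}
|\ell(g)|&\leq Nr^{-2-\alpha}U\|g-P\|+N\eps^{-2}r^{-1}G\|g\|\\
&\leq N\nu\big[U(r^{-2}G+r^{-1}X+Y)+\eps^{-2}G(r^{-1}G+X)\big].
\end{align*}
We now use the inequalities
\begin{gather*}
UG\leq\eps^{2}U^{2}+\eps^{-2}G^{2},\qquad
Nr^{-1}UX\leq\eps^{-2}X^{2}+N^{2}\eps^{2}r^{-2}U^{2},\\
NUY\leq\eps Y^{2}+N^{2}\eps^{-1}U^{2},\qquad NGX\leq X^{2}+N^{2}G^{2},
\end{gather*}
together with $\eps^{-1}\leq\eps^{2}r^{-2}$ and $r\leq1$. They give
\[
|\ell(g)|\leq\nu\big[\eps Y^{2}+2\eps^{-2}X^{2}+N\eps r^{-2}\Theta\big],
\qquad\Theta:=\eps U^{2}+\eps^{-3}G^{2}.
\]
Since $cW\geq0$, we conclude from \eqref{eqW} and \eqref{good} that
\begin{equation}\label{sub}
W_{t}+a^{ij}D_{ij}W+b^{i}D_{i}W\geq\nu\eps r^{-2}(r^{2}Y^{2}-N\Theta).
\end{equation}

\emph{Step 3. The maximum principle.}
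We have $D_{h}V=rH$ and $\Sigma\geq I$. By Lemma \ref{poincare},
\[
\|\Pi_{2}V\|\leq Nr\|\Pi_{1}H\|\leq Nr^{2+\alpha}Y .
\]
Along with \eqref{PiV}, this shows that $W\leq N_{1}(r^{2}Y^{2}+\Theta)$ with
$N_{1}=N_{1}(d)$. Set $\kappa=\nu\eps r^{-2}/N_{1}$. This function is
measurable, bounded, and bounded away from zero. By \eqref{sub},
\[
W_{t}+a^{ij}D_{ij}W+b^{i}D_{i}W-\kappa W\geq-N\Theta\kappa .
\]
Theorem \ref{quoted} (i), with $\kappa$ in place of $c$, yields
$W\leq N\Theta$. In particular,
$r^{-2-2\alpha}\|\Pi_{2}V\|^{2}\leq N\Theta$ for all $(t,x)$ and all
$r\leq\eps^{2}$. Lemma \ref{campanato} with $r_{0}=\eps^{2}$ now gives
\[
U^{2}\leq N\eps U^{2}+N\eps^{-8}G^{2}.
\]
As $U$ is finite, a suitable choice of $\eps$ leads to $U\leq NG$.

Finally, $|u|\leq F_{0}$ by Theorem \ref{quoted} (i). Estimate \eqref{est}
follows from $U\leq NG$ and the interpolation inequality
$\|v\|_{2}\leq\gamma[v]_{2+\alpha}+N(\gamma,d,\alpha)\|v\|_{0}$ with a small
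$\gamma>0$.
\end{proof}

\section{Proof of the main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{weights}]
Uniqueness under \eqref{growth} follows from Theorem \ref{quoted} (i)
applied to the difference of two solutions.

To prove existence we truncate the argument of the coefficients rather than
their values. A similar device is used in \cite{DP}. Take bounded smooth
functions $\chi_{n}$ on $\bR$ such that $\chi_{n}(s)=s$ for $|s|\leq n$,
$|\chi_{n}'|\leq1$, and $|\chi_{n}''|\leq1$. The maps
$\Phi_{n}(x)=(\chi_{n}(x^{1}),\dots,\chi_{n}(x^{d}))$ satisfy the assumptions
of Lemma \ref{propE} (ii). Define
\[
(a_{n},b_{n},c_{n},f_{n})(t,x)=
\begin{cases}(a,b,c,f)(t,\Phi_{n}(x)),&|t|\leq n,\\
(\delta I,0,\delta,0),&|t|>n.\end{cases}
\]
These data are bounded and satisfy \eqref{standing} and \eqref{Bnu} with the
same constants, $\nu$ now being the smallest eigenvalue of $a_{n}$. By Lemma
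\ref{propE}, $a_{n}$ has property $E(2K_{1})$ with
$K_{1}=K_{1}(d,\alpha,K)$. By \eqref{holder} and \eqref{Bnu}, the truncated
data are $\alpha$-H\"older in $x$ uniformly in $t$. Theorem \ref{quoted} (ii)
provides solutions $u_{n}\in\cC^{2+\alpha}(T)$ of the truncated equations. By
Theorem \ref{apriori} they satisfy \eqref{est} with $N=N(d,\alpha,K)$.

On any bounded set the truncated data coincide with the original ones for
large $n$. Hence the derivatives $(u_{n})_{t}$ are bounded there uniformly in
$n$. By the Arzel\`a--Ascoli theorem and interpolation, along a subsequence
$(u_{n},Du_{n},D^{2}u_{n})$ converges locally uniformly to $(u,Du,D^{2}u)$ for
some function $u$. This function satisfies \eqref{est}, and \eqref{int} holds
with $u_{t}=f-Lu$. By \eqref{holder} and \eqref{Bnu}, on bounded sets $f-Lu$
is bounded and $\alpha$-H\"older in $x$ uniformly in $t$. Thus
$u\in\cC^{2+\alpha}(T)$.
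\end{proof}

All our counterexamples come from one family of $2\times2$ matrices with a
large diagonal entry and an oscillating off-diagonal entry. They depend on
an auxiliary variable $s\in\bR^{m}$, $m\in\{1,3\}$, which later becomes either
time or a group of space variables.

For $m=1$ let $\cD=d/ds$ and $R(s)=e^{2\arctan s}$. For $m=3$ let $\cD$ be the
Laplacian in $s$ and $R(s)=2-(1+|s|^{2})^{-1/2}$, so that
$\cD R=3(1+|s|^{2})^{-5/2}$. In both cases $p=\cD R/R$ is positive,
$p(0)>1$, and $R$, $1/R$, $p$ are bounded along with all their derivatives.
Fix a smooth $\chi$ with compact support in $\{p>1\}$ and $\chi(0)=1$, and put
\[
q=\frac{\cD\chi-(p+2)\chi}{2R}.
\]
Take parameters
\begin{equation}\label{param}
k\geq2+\sup|q|,\qquad\Lambda\geq k^{2},\qquad0<\tau\leq1,
\end{equation}
and let $\mu=k/\sqrt{\Lambda}\leq1$. For $x=(x^{1},x^{2})$ define
\begin{gather*}
\bar a(s,x)=\begin{pmatrix}2+\Lambda p(s)&y\\ y&2\end{pmatrix},\qquad
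y=\frac{\tau}{\mu}\,q(s)\cos kx^{2},\\
v(s,x)=(R(s)+w)\cos\phi,\qquad w=\frac{\tau}{k^{2}}\chi(s)\cos kx^{2},
\qquad\phi=\mu x^{1}+x^{2},\\
g=k^{2}\cD v+\bar a^{ij}D_{ij}v-v .
\end{gather*}
In the rest of the article the constants $N$ do not depend on
$k,\Lambda,\tau$, and $D$ denotes derivatives in $x$ only.

\begin{lemma}\label{example}
We have $\bar a\geq I$, $|v|+|Dv|+|g|+|Dg|\leq N$, and
\[
[v(0,\cdot)]_{2+\alpha}\geq\tau(k/\pi)^{\alpha}-N .
\]
\end{lemma}

\begin{proof}
Where $y\neq0$ we have $y^{2}\leq\Lambda\leq\Lambda p$. Hence $\bar a\geq I$.
Using $\cD R=pR$ and $\Lambda\mu^{2}=k^{2}$, we compute
\begin{align*}
k^{2}\cD v+\bar a^{11}D_{11}v&=\tau(\cD\chi-p\chi)\cos kx^{2}\cos\phi-2\mu^{2}v,\\
2D_{22}v&=-2\tau\chi\cos kx^{2}\cos\phi-4D_{2}w\sin\phi-2v,\\
2yD_{12}v&=-2\tau q\cos kx^{2}\,\big[(R+w)\cos\phi+D_{2}w\sin\phi\big].
\end{align*}
By the choice of $q$ the leading terms cancel, and
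\[
g=-(2\mu^{2}+3)v-4D_{2}w\sin\phi
-2\tau q\cos kx^{2}\,(w\cos\phi+D_{2}w\sin\phi).
\]
Since $|D_{2}^{j}w|\leq Nk^{j-2}$ for $j=0,1,2$, the bounds on $v$ and $g$
follow.

For $s=0$ and $x^{1}=0$, the function $D_{22}v+\tau\cos kx^{2}\cos x^{2}$ has
derivative in $x^{2}$ bounded by $N$. Therefore the values of $D_{22}v$ at
$x^{2}=\pi/k$ and at $x^{2}=0$ differ by at least $\tau-N/k$. This gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assertion (i) follows from Lemma \ref{algebra} and the inequality
$a_{\xi}\geq1$. From now on let $M=\infty$.

\emph{Step 1. Choice of the parameters.}
Take $(r_{n},\lambda_{n})$ for which the quotients $M_{n}$ in the definition of
$M$ exceed one and tend to infinity. If we replace $r_{n}$ with
$M_{n}^{-1/4}r_{n}$, the quotient is still at least $M_{n}^{1/2}$, because
$r^{-2}\omega$ is nonincreasing. If we then replace $\lambda_{n}$ with
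$\max(\lambda_{n},r_{n}^{-2})$, the quotient decreases at most by a factor of
two. We thus obtain $k_{n}=1/r_{n}\to\infty$ and
$\Lambda_{n}=\lambda_{n}\geq k_{n}^{2}$ such that
\[
k_{n}^{\alpha}\mu_{n}\,\omega(1/k_{n},\Lambda_{n})\to\infty .
\]
Set
\[
\tau_{n}=\kappa\min\big(1,\mu_{n}\omega(1/k_{n},\Lambda_{n})\big),
\]
where $\kappa\in(0,1]$ is a constant to be fixed in Step 2. After dropping
finitely many terms, we have \eqref{param} and
\begin{equation}\label{blow}
\tau_{n}k_{n}^{\alpha}\to\infty .
\end{equation}

\emph{Step 2. The modulus of $\bar a$.}
We omit $n$ and fix $s$. Let $a(x)$ be a block-diagonal $d\times d$ matrix
formed by $\bar a(s,x^{1},x^{2})$ and any constant diagonal entries not less
than one. We claim that $a\in\cA(\omega/2)$ if $\kappa$ is small enough,
independently of $n$ and $s$.

If $q(s)=0$, then $a$ is constant. So let $q(s)\neq0$, in which case
$p(s)>1$. Let $J=e_{1}e_{2}^{*}+e_{2}e_{1}^{*}$. Then
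$\Delta_{h}a=(\Delta_{h}y)J$ and $\Delta_{h}^{2}a=(\Delta^{2}_{h}y)J$, where
\begin{equation}\label{dy}
|\Delta_{h}y|\leq N\tau/\mu,\qquad
|\Delta_{h}^{2}y|\leq N(\tau/\mu)\min(1,k^{2}|h|^{2}).
\end{equation}

For $\lambda\geq\Lambda$, the properties of a modulus give
\[
\omega(r,\lambda)\geq\min(1,k^{2}r^{2})\,\omega(1/k,\Lambda)
\geq\kappa^{-1}(\tau/\mu)\min(1,k^{2}r^{2}).
\]
So in this case the required inequalities follow from \eqref{dy} for small
$\kappa$.

Let $\lambda<\Lambda$. The eigenvalues of $\bar a$ satisfy $\lambda_{-}\leq2$ and
$\lambda_{+}>\Lambda$. Hence $P_{\lambda}JP_{\lambda}$ is either zero or
$2\xi^{1}\xi^{2}\,\xi\xi^{*}$, where $\xi$ is a unit eigenvector of $\bar a$
corresponding to $\lambda_{-}$. From the equation
$(2+\Lambda p-\lambda_{-})\xi^{1}=-y\xi^{2}$ we get
$|\xi^{1}|\leq|y|/\Lambda\leq N\tau/(\mu\Lambda)$. Since $\mu^{2}\Lambda=k^{2}$,
\eqref{dy} yields
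\[
|P_{\lambda}(\Delta_{h}a)P_{\lambda}|\leq N\kappa^{2},\qquad
|P_{\lambda}(\Delta^{2}_{h}a)P_{\lambda}|\leq N\kappa^{2}|h|^{2}.
\]
The claim follows, because
\begin{equation}\label{lower}
\omega(r,\lambda)\geq r^{2}\omega(1,1).
\end{equation}

\emph{Step 3. Proof of (ii).}
Take $m=1$ and $\psi\in C_{0}^{\infty}(-1,1)$ with $\psi(0)=1$. For $t<1$ let
$a=I$ and $u=0$. For $t\in[2n-1,2n+1)$, $n\geq1$, put $s=k_{n}^{2}(t-2n)$, let
$a$ be formed by $\bar a_{n}(s,x^{1},x^{2})$ and the identity in the remaining
variables, and set
\[
u(t,x)=\psi(t-2n)\,v_{n}(s,x^{1},x^{2}).
\]
On this time interval
\[
f:=u_{t}+a^{ij}D_{ij}u-u=\psi(t-2n)g_{n}+\psi'(t-2n)v_{n}.
\]
By Lemma \ref{example}, $f$ and $Df$ are bounded. The function $u$ is smooth
and bounded, and $a$ is bounded on bounded time intervals. By Theorem
\ref{quoted} (i), any solution of class $\cC^{2+\alpha}(0)$ would coincide
with $u$. However, $[u(2n,\cdot)]_{2+\alpha}\to\infty$ by \eqref{blow} and
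Lemma \ref{example}.

\emph{Step 4. Proof of (iii).}
Fix $n$, take $\gamma\in(0,1)$, and substitute
$s=\gamma(x^{3},\dots,x^{2+m})$ into $\bar a_{n}$ and $v_{n}$. Denote by
$u_{n}(x)$ the function obtained from $v_{n}$. We complete $\bar a_{n}$ to a
block-diagonal matrix $a_{n}$ as follows. If $m=1$, the remaining diagonal
entries are equal to one, and $b_{n}=k_{n}^{2}\gamma^{-1}e_{3}$. If $m=3$, which
requires $d\geq5$, we take
$a_{n}^{33}=a_{n}^{44}=a_{n}^{55}=k_{n}^{2}\gamma^{-2}$, the other remaining
diagonal entries equal to one, and $b_{n}=0$. Then
\[
a_{n}^{ij}D_{ij}u_{n}+b_{n}^{i}D_{i}u_{n}-u_{n}=
\begin{cases}g_{n}+\gamma^{2}\partial_{s}^{2}v_{n},&m=1,\\
g_{n},&m=3.\end{cases}
\]

For fixed $n$, all derivatives of $\bar a_{n},v_{n},g_{n}$ in $(s,x^{1},x^{2})$
are bounded. Hence, if $\gamma=\gamma_{n}$ is small enough, the right-hand side
and its gradient in $\bR^{d}$ are bounded by a constant independent of $n$.
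For the same reason, at any point and for $|h|\leq1$, the differences
$\Delta_{h}a_{n}$ and $\Delta_{h}^{2}a_{n}$ deviate from those computed with $s$
frozen by at most $C_{n}\gamma$ and $C_{n}\gamma|h|^{2}$, where $C_{n}$ does not
depend on $\gamma$ or on the point. By Step 2 and \eqref{lower},
$a_{n}\in\cA(\omega)$ for small $\gamma_{n}$. Finally,
$[u_{n}]_{2+\alpha}\geq[v_{n}(0,\cdot)]_{2+\alpha}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Assume \eqref{range}, and set $\rho=a^{\theta}$ and $F(z)=z^{1/\theta}$. Since
$\beta\geq\alpha$, Lemma \ref{taylor} applied to the entries of $\rho$ gives
$|\Delta_{h}\rho|\leq N|h|^{\alpha}$ for $|h|\leq1$.

We use the Daleckii--Krein formulas (see \cite[Section V.3]{Bh}). In a basis
in which $\rho=\operatorname{diag}(\rho_{1},\dots,\rho_{d})$, the first and
second derivatives of $F(\rho)$ in a symmetric direction $Y$ have the entries
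\[
F[\rho_{i},\rho_{j}]\,Y^{ij},\qquad
2\sum_{l}F[\rho_{i},\rho_{l},\rho_{j}]\,Y^{il}Y^{lj},
\]
where the brackets denote divided differences and there is no summation in
$i,j$. As $1\leq1/\theta\leq2$, the second divided differences are bounded by
one on $[1,\infty)$. The set $\{\rho\geq I\}$ is convex, so Taylor's formula
gives
\[
\Delta_{h}a=F'(\rho)\Delta_{h}\rho+O(|h|^{2\alpha}),\qquad
\Delta^{2}_{h}a=F'(\rho)\Delta^{2}_{h}\rho+O(|h|^{2\alpha}),
\]
where $F'(\rho)$ is the derivative just described. If $\lambda$ is the larger
of the $i$th and $j$th eigenvalues of $a$, then
$0\leq F[\rho_{i},\rho_{j}]\leq2\lambda^{1-\theta}$. Moreover,
$\lambda^{1-\theta}\leq\sqrt{\lambda}$ and
\[
|h|^{\beta}\lambda^{1-\theta}\leq|h|^{\alpha}(|h|\sqrt{\lambda})^{2-2\theta}
\leq|h|^{\alpha}(1+|h|\sqrt{\lambda}).
\]
Now \eqref{A} follows from the implication (iii)$\Rightarrow$(i) of Lemma
\ref{algebra}.

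For the converse we compute $\bar a^{\theta}$. Fix $s$ with $q(s)\neq0$, and let
$l=\Lambda p(s)\in[\Lambda,N\Lambda]$. The eigenvalues of $\bar a$ are $2-z$ and
$2+l+z$, where
\[
z=z(y)=\tfrac12\big(\sqrt{l^{2}+4y^{2}}-l\big).
\]
For $y^{2}\leq\Lambda$ we have $0\leq z\leq1$ and $|z'|^{2}+|z''|\leq N/\Lambda$.
Also $z(0)=z'(0)=0$. Linear interpolation at the two eigenvalues gives
\begin{gather*}
\bar a^{\theta}=(2-z)^{\theta}I+\Gamma(z)\operatorname{diag}(l+z,z)+\Gamma(z)yJ,\\
\Gamma(z)=\frac{(2+l+z)^{\theta}-(2-z)^{\theta}}{l+2z}.
\end{gather*}
On $[0,1]$ we have $|\Gamma|\leq N\Lambda^{\theta-1}$ and
$|\Gamma'|+|\Gamma''|\leq N/\Lambda$. Hence the first two terms of
$\bar a^{\theta}$ have bounded first and second derivatives in $z$. It follows
that
\[
\bar a^{\theta}=\Gamma(0)yJ+\Psi(y),\qquad\Psi'(0)=0,\qquad|\Psi''|\leq N/\Lambda .
\]
Since $|D_{2}^{j}y|\leq N\sqrt{\Lambda}\,k^{j-1}$ for $j=0,1,2$, the first and
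second derivatives of $\Psi(y)$ in $x^{2}$ are bounded by $N$. The function
$\Gamma(0)y$ is a multiple of $\cos kx^{2}$ with amplitude at most
$N\tau\Lambda^{\theta-1/2}k^{-1}$, and
$|\Delta_{h}^{2}\cos kx^{2}|\leq4(k|h|)^{\beta}$. Therefore
$\bar a(s,\cdot)\in\cA_{\theta,\beta}(N)$ for all $s$, provided that
\begin{equation}\label{cond}
\tau\Lambda^{\theta-1/2}k^{\beta-1}\leq1 .
\end{equation}

Let $k_{n}\to\infty$. If $\theta<1/2$, take $\tau_{n}=1$ and
$\Lambda_{n}\geq k_{n}^{2}$ so large that \eqref{cond} holds. If $\theta\geq1/2$
and $\beta<\alpha+2-2\theta$, take $\Lambda_{n}=k_{n}^{2}$ and
$\tau_{n}=\min(1,k_{n}^{2-2\theta-\beta})$. In both cases we have \eqref{cond}
and \eqref{blow}. It remains to repeat Steps 3 and 4 of the preceding proof,
with $K=N+1$. In Step 4 the comparison with frozen $s$ is now applied to
$a_{n}^{\theta}$.
\end{proof}

\end{document}
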